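# The complex rational Ruijsenaars wave function from one beta integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belousov, Sarkissian and Spiridonov solved the two-particle complex rational Ruijsenaars model by degenerating the hyperbolic model. We give a short direct proof of their result. The two integral representations, the two spectral problems and the reflection symmetry follow from the complex beta integral. The hyperbolic limit follows from one telescoping estimate, once the contour is viewed as a helix on a cylinder. We also derive the product formula and the Baxter identities without using their hyperbolic counterparts.

## 1. The theorem

### Notation

We use pairs $a=(a,a')=\big(\frac{k+i\xi}2,\frac{-k+i\xi}2\big)$, with real *spin* $k$ and $\xi\in\mathbb C$. A number $s$ stands for $(s,s)$, and $\mathbf e=(1,0)$. In a scalar coefficient, $a$ means the first component. Put
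$$\langle a\rangle=\tfrac12\operatorname{Re}(a+a'),\qquad e_a(\tau)=e^{2\pi(a\tau+a'\bar\tau)}=e^{2\pi i(\xi\operatorname{Re}\tau+k\operatorname{Im}\tau)}.$$
Let $\mathcal C=\mathbb C/i\mathbb Z$, with area measure $d^2\tau$. The dual measure is $\int da=\sum_k\int_{\mathbb R}d\xi$, where $k$ runs over $\mathbb Z$ unless a coset is specified. For $t=e^{2\pi\tau}$ put $d^\times t=d^2t/(\pi|t|^2)=4\pi\,d^2\tau$.

For integer spin put $[t]^a=t^a\bar t^{a'}$ and $\mathbf\Gamma(a)=\Gamma(a)/\Gamma(1-a')$. Signs $\pm$ inside a gamma function denote the product over all choices. The function $\mathbf\Gamma$ is finite and nonzero for $0<\langle a\rangle<1$, and
$$\mathbf\Gamma(a+\mathbf e)=a\mathbf\Gamma(a),\qquad \mathbf\Gamma(a)\mathbf\Gamma(1-a)=(-1)^k,\qquad \frac1{\mathbf\Gamma(\pm a)}=-(-1)^kaa'.\tag{1}$$
The only integral evaluation we quote is the complex beta integral [GGR]. For $\langle a_1\rangle,\langle a_2\rangle>0$ and $\langle a_1+a_2\rangle<1$,
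$$\int_{\mathbb C}[t]^{a_1}[1+t]^{-a_1-a_2}\,d^\times t=\frac{\mathbf\Gamma(a_1)\mathbf\Gamma(a_2)}{\mathbf\Gamma(a_1+a_2)}.\tag{2}$$

The coupling constant and the coordinates are the pairs
$$\rho=\Big(\frac{r+ih}2,\frac{-r+ih}2\Big),\qquad z_j=\Big(\frac{n_j+iu_j}2,\frac{-n_j+iu_j}2\Big),$$
where $r\in\mathbb Z$, and $n_1,n_2$ are both in $\mathbb Z$ or both in $\mathbb Z+\frac12$. The spectral variables are $\gamma_j=\alpha_j+i\beta_j\in\mathbb C$. Write
$$z=z_2-z_1,\quad n=n_2-n_1,\quad \gamma=\gamma_2-\gamma_1,\quad \gamma_+=\tfrac12(\gamma_1+\gamma_2),$$
$$\sigma=\langle\rho\rangle,\qquad \kappa=4\pi\mathbf\Gamma(\rho),\qquad K(\tau)=[2\cosh\pi\tau]^{-\rho}.$$

We assume, as in [BSS], that $|\operatorname{Im}u_j|<\sigma<1$. Define
$$F^\rho(z_1,z_2)=\kappa\,e_{z_2}(\gamma_1+\gamma_2)\int_{\mathcal C}e_{-z}(\tau)K(\tau-\gamma_1)K(\tau-\gamma_2)\,d^2\tau.\tag{3}$$
This converges absolutely unless $\gamma\in i\mathbb Z$ and $\sigma\ge\frac12$, a case we exclude. We usually drop the superscript $\rho$.

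### Statement

The paper [BSS] has no numbered theorems. Its main result, Sections 4–6 there, is the following.

**Theorem 1.**

**(a) Mellin–Barnes representation.** With the spin of $w$ in $\mathbb Z+n_1+\frac r2$,
$$F=\frac{e_{z_1+z_2}(\gamma_2)}\kappa\int e_{-w}(\gamma)\prod_{j=1,2}\mathbf\Gamma\big(\tfrac\rho2\pm(z_j-w)\big)\,dw.$$
The right side is always Gauss summable, and it converges absolutely if $\sigma<\frac12$. If $\alpha_1\ne\alpha_2$, its integrals converge as $\lim\int_{-R}^R$, and their series converges absolutely.

For $\gamma\notin i\mathbb Z$, the function $F$ is smooth in $\gamma_1,\gamma_2$, continues meromorphically to all $u_1,u_2,h$, and satisfies (b)–(d).

**(b) Difference equations.**
$$\frac{z+1-\rho}zF(z_1-\mathbf e,z_2)+\frac{z-1+\rho}zF(z_1,z_2-\mathbf e)=-(e^{-2\pi\gamma_1}+e^{-2\pi\gamma_2})F.$$

**(c) Dual differential equations.** At fixed $\gamma_+$,
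$$\big(\partial_\gamma^2+2\pi\rho\coth(\pi\gamma)\,\partial_\gamma+\pi^2\rho^2\big)F=\pi^2z^2F.$$
Both (b) and (c) also hold with $z',\rho',\bar\gamma_j$ and the shift $(0,1)$.

**(d) Reflection.**
$$[2\sinh\pi\gamma]^{2\rho-1}F^\rho=(-1)^{r+n}\,\mathbf\Gamma(\rho\pm z)\,F^{1-\rho}.$$

**(e) Hyperbolic limit.** Let $\omega_1=\bar\omega_2=\delta+i$ and $\omega=\sqrt{1+\delta^2}$. With $\gamma^{(2)}$ the hyperbolic gamma function (see §3), the hyperbolic wave function is
$$\Phi=\frac{e^{-2\pi ix_2(\lambda_1+\lambda_2)/\omega^2}}{\gamma^{(2)}(g)}\int_{i\mathbb R}e^{2\pi i(x_2-x_1)y/\omega^2}\prod_{j=1,2}\gamma^{(2)}\big(\tfrac g2\pm(\lambda_j-y)\big)\frac{dy}{i\omega}.$$
Set $g^*=2\delta-g=i\omega(r+h\delta)$, $x_j=i\omega(n_j+u_j\delta)$ and $\lambda_j=i\omega(N_j+\beta_j)$, with $N_j\in2\mathbb Z$. As $\delta\to0^+$ and $N_j\delta\to\alpha_j$,
$$(4\pi\delta)^{2-ih}\,\Phi\longrightarrow e^{\pi ir^2/2}(-1)^{n(r+1)}F.$$

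The phase in (e) equals the factor $e^{\pi i\Lambda}$ of [BSS], for both integer and half-integer $n_j$.

### Earlier proofs, and what is new

In [BSS], the difference equations and the reflection formula are first obtained for $\Phi$, from a reduction of the elliptic hypergeometric equation and from the pentagon identity. They are then transferred through (e). That limit uses gamma-function asymptotics from [SS, BSS0], and its justification is referred to [SS] and the estimates of [Ra]. Convergence and analytic continuation are quoted from [N]. The Baxter identities are limits of theorems of [HR, BDKK].

The sequel [BSS2], a paper of about forty pages, proves the degeneration of the hyperbolic beta integral and conical function to Euler integrals. It uses uniform gamma-function bounds, truncation, an interchange of limits, and Riemann sums for improper integrals. The general theory of ${}_2F_1$ over $\mathbb C$, to which (3) belongs, is developed in [GGR, MN].

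The identities are due to these authors. What is new here is the proof.

- Parts (a)–(d) use no hyperbolic identity, contour deformation or hypergeometric theory.
- In (e), the line integral is rewritten *exactly* as an area integral. One elementary lemma supplies the limit, the majorant and the normalizing constant, for the whole parameter range.
- The Baxter identities (§4) reduce to a Möbius substitution and an inversion formula that follows from (2).

Several devices are borrowed. The Fourier argument for (a) is that of [BSS, §5], run backwards. The proofs of (b) and (d) adapt classical arguments for contiguous relations and for the symmetry of ${}_2F_1$ in its upper parameters. Passing to the limit on the Euler side is the idea of [BSS2], and the pointwise $q\to1$ limits in §3 are classical.

## 2. Proof of (a)–(d)

Write $c_t=t+1/t$ and $c=2\cosh\pi\gamma$. The substitution $t=e^{2\pi(\gamma_+-\tau)}$ in (3) gives
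$$F=e_{z_1+z_2}(\gamma_+)f(z;c),\qquad f(z;c)=\mathbf\Gamma(\rho)\int_{\mathbb C}[t]^z[c_t+c]^{-\rho}\,d^\times t.\tag{4}$$
For $c\ne\pm2$ this converges absolutely when $|\langle z\rangle|<\sigma<1$.

**Continuation.** For $c\ne\pm2$ the integrand has four distinct singular points on the Riemann sphere. A partition of unity reduces (4) to integrals $\int[t]^{a-1}\varphi\,d^2t$, where $\varphi$ is a test function, smooth in $c$ and entire in $u_j,h$. Iterating
$$aa'\int[t]^{a-1}\varphi\,d^2t=\int[t]^a\,\partial\bar\partial\varphi\,d^2t$$
continues $f$ and its $c$-derivatives meromorphically. It therefore suffices to prove each of (b)–(d) on a nonempty open set of parameters. The primed equations follow from the unprimed ones by $t\mapsto\bar t$.

**Proof of (a).** We have $K(\tau)=e_{\rho/2}(\tau)[1+e^{2\pi\tau}]^{-\rho}$. If $a+\rho/2$ has integer spin and $|\langle a\rangle|<\sigma/2$, then $e_aK\in L^1(\mathcal C)$, and (2) reads
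$$\int_{\mathcal C}e_aK\,d^2\tau=\kappa^{-1}\mathbf\Gamma(\tfrac\rho2\pm a).$$
By (3), $e_w(\gamma)f$ is the convolution $\kappa\,(e_{w+z/2}K)*(e_{w-z/2}K)$ on $\mathcal C$. Hence
$$\int_{\mathcal C}e_w(\gamma)f(z;2\cosh\pi\gamma)\,d^2\gamma=\kappa^{-1}\mathbf\Gamma\big(\tfrac{\rho\pm z}2\pm w\big)\tag{5}$$
whenever $\frac{\rho+z}2+w$ has integer spin and $2|\langle w\rangle|+|\langle z\rangle|<\sigma$. Replace $w$ by $w-\frac12(z_1+z_2)$ with $\langle w\rangle=0$, which $|\operatorname{Im}u_j|<\sigma$ permits. Then (a) is the Fourier inverse of (5).

The function being recovered is integrable and smooth off $\gamma=0$, so Gauss summation applies there. If $\operatorname{Re}\gamma\ne0$, Dirichlet's theorem inverts the transform in $\operatorname{Re}\gamma$. What remains is the Fourier series of a smooth function of $\operatorname{Im}\gamma$, which converges absolutely. If $\sigma<\frac12$, both convolution factors lie in $L^2$, so inversion converges absolutely at every $\gamma$. ∎

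**Proof of (b).** Take $|\langle z\rangle|<\sigma-\frac12$ and put $D=c_t+c$. Then
$$t\partial_t\big([t]^zD[D]^{-\rho}\big)=[t]^z[D]^{-\rho}\big(zD+(1-\rho)(t-1/t)\big).$$
Integrate against $d^\times t$. The differentiated function tends to zero at $0$ and $\infty$. Circles of radius $\epsilon$ about the zeros of $D$ contribute $O(\epsilon^{2-2\sigma})$. Thus
$$(z+1-\rho)f(z+\mathbf e;c)+(z-1+\rho)f(z-\mathbf e;c)+czf(z;c)=0.$$
By (4), this is (b). ∎

**Proof of (c).** Keep $|\langle z\rangle|<\sigma-\frac12$. After multiplication by $2\sinh\pi\gamma$, the equation says that the two distributions
$$e^{\pm\pi\gamma}\big((\partial_\gamma\pm\pi\rho)^2-\pi^2z^2\big)f$$
agree. Compute their Fourier transforms by (5) at $w\pm\mathbf e/2$, with $\langle w\rangle=0$. The differential operators contribute the factors $4\pi^2\big((\frac{\rho-1}2\mp w)^2-\frac{z^2}4\big)$. By the recurrence in (1), both transforms equal
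$$4\pi^2\kappa^{-1}\,\mathbf\Gamma\big(\tfrac{\rho+\mathbf e\pm z}2\pm w\big).\qquad∎$$

**Proof of (d).** Take $|\langle z\rangle|<\sigma<\frac12$. Put $p(t)=t^2+ct+1=(t-t_1)(t-t_2)$, so that $t_1-t_2=\pm2\sinh\pi\gamma$. We evaluate
$$J=\frac1{\pi^2}\iint[t]^{z+\rho-1}[t-s]^{-2\rho}[p(s)]^{\rho-1}\,d^2s\,d^2t$$
in two ways. Integrating over $t$ first, with $t=-sv$, formulas (2) and (4) give
$$J=(-1)^{r+n}\frac{\mathbf\Gamma(\rho\pm z)}{\mathbf\Gamma(2\rho)\mathbf\Gamma(1-\rho)}f^{1-\rho}(z;c).$$
The same computation with $\sigma,\langle z\rangle$ in place of $\rho,z$ shows that $J$ converges absolutely.

To integrate over $s$ first, substitute
$$v=-\frac{(s-t_1)(t-t_2)}{(s-t_2)(t-t_1)},\qquad \frac v{(1+v)^2}=-\frac{p(s)p(t)}{(t-s)^2(t_1-t_2)^2},\qquad \frac{dv}v=\frac{(t_1-t_2)\,ds}{p(s)}.$$
Now (2) and (4) give
$$J=(-1)^r\frac{\mathbf\Gamma(\rho)}{\mathbf\Gamma(2\rho)}[2\sinh\pi\gamma]^{2\rho-1}f^\rho(z;c).$$
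Compare the two values, using $\mathbf\Gamma(\rho)\mathbf\Gamma(1-\rho)=(-1)^r$. ∎

## 3. Proof of (e)

Put
$$b=\frac{\omega_1}\omega,\qquad \eta=-\frac{4\pi i\delta b}\omega=\frac{4\pi\delta}{1+i\delta},\qquad q=e^{2\pi i\omega_1/\omega_2}=e^{-\eta},$$
and $(X;q)=\prod_{j\ge0}(1-q^jX)$. For our periods, the product formula defining the hyperbolic gamma function reads
$$S(v):=\gamma^{(2)}(\delta+i\omega v)=e^{\pi iv^2/2}\,\frac{(q^{1/2};q)}{(q^{1/2}e^{-2\pi bv};q)}\,\frac{(\bar q^{1/2}e^{-2\pi\bar bv};\bar q)}{(\bar q^{1/2};\bar q)}.\tag{6}$$
The constant is fixed by the standard normalization $S(0)=1$. The only other property we use is $S(v)S(-v)=1$ [R, §III.A].

**Lemma.** Let $A,B$ range over a bounded subset of $\mathbb C$. There is $M$ such that, uniformly for small $\delta$, $|X|\le1$ and $|1-X|\ge M\delta$,
$$\frac{(q^AX;q)}{(q^BX;q)}=(1-X)^{B-A}\exp O\Big(\frac\delta{|1-X|}\Big).$$
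The same holds for $\bar q$.

*Proof.* Put $L(x)=\log(1-q^xX)$ and $d_j=|1-X|+1-|q|^j$. Since $|\eta|\le2\operatorname{Re}\eta$,
$$|1-q^j|\le2(1-|q|^j)\le2|1-q^jX|,$$
and so $d_j\le4|1-q^jX|$. On a disc of fixed radius about $j$ we have $q^x-q^j=O(\delta)$. For large $M$, the function $L$ is therefore holomorphic on that disc, with
$$L''(x)=-\frac{\eta^2q^xX}{(1-q^xX)^2}=O\Big(\frac{\delta^2|q|^j}{d_j^2}\Big)=O\Big(\frac\delta{d_j}-\frac\delta{d_{j+1}}\Big).$$
By Taylor's formula, the same bound holds for
$$L(j+A)-L(j+B)-(A-B)\big(L(j+1)-L(j)\big).$$
Sum over $j\ge0$. Both the main term and the error telescope. ∎

Put $\nu=(r+h\delta)/2$. Expanding $b=i+\delta+O(\delta^2)$ gives
$$e^{-2\pi b\nu}=(-1)^rq^{\rho_\delta/2},\qquad e^{2\pi\bar b\nu}=(-1)^r\bar q^{\rho'_\delta/2},$$
where $\rho_\delta=\rho+O(\delta)$ and $\rho'_\delta=\rho'+O(\delta)$.

**Step 1: the constant.** In $(q^A;q)/(q^B;q)$, split off $j$ factors and apply the lemma with $X=q^j$. Let $\delta\to0$ and then $j\to\infty$. Gauss's product for $\Gamma$ gives
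$$(q^A;q)/(q^B;q)\sim(4\pi\delta)^{B-A}\,\Gamma(B)/\Gamma(A),$$
locally uniformly for $\operatorname{Re}A,\operatorname{Re}B>0$. Take $v=2\nu+i\delta/\omega$ in (6). The two $v$-dependent products become $(q^{\rho_\delta};q)$ and $(\bar q^{1-\rho'_\delta};\bar q)$. For $r\ge0$ we obtain
$$\frac1{\gamma^{(2)}(g)}=\gamma^{(2)}(g^*)\sim e^{\pi ir^2/2}(4\pi\delta)^{ih-1}\mathbf\Gamma(\rho).\tag{7}$$
For $r<0$, apply this to $g$ in place of $g^*$, which replaces $\rho$ by $1-\rho+O(\delta^2)$. By (1), the result is again (7).

**Step 2: the kernel.** Consider the even function
$$K_\delta(s)=\gamma^{(2)}(\tfrac g2\pm i\omega s)=S(s-\nu)/S(s+\nu),\qquad s\in\mathbb R.$$
For $s\ge0$ put $X=(-1)^re^{-2\pi bs}$, so that $|X|\le1$. By (6),
$$K_\delta(s)=e_{-\rho/2}(\omega_1s)\,\frac{(q^{(1+\rho_\delta)/2}X;q)}{(q^{(1-\rho_\delta)/2}X;q)}\,\frac{(\bar q^{(1+\rho'_\delta)/2}\bar X;\bar q)}{(\bar q^{(1-\rho'_\delta)/2}\bar X;\bar q)}.$$
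We compare it with the even function
$$K_*(\tau)=e_{-\rho/2}(\tau)\,[1-(-1)^re^{-2\pi\tau}]^{-\rho}=(-1)^{r(r+1)/2}K\big(\tau+\tfrac{i(r+1)}2\big).$$
Let $d(\tau)=\min\big(1,\operatorname{dist}(\tau,\frac{ir}2+i\mathbb Z)\big)$. Then $|1-X|\asymp d(bs)$, and $\omega_1s-bs=O(\delta^2s)$. The lemma gives
$$K_\delta(s)/K_*(bs)\to1\quad\text{if $\delta s$ and $1/d(bs)$ stay bounded}.\tag{8}$$
We also claim that, for all real $s$,
$$|K_\delta(s)|\le C\,\big(\delta+d(bs)\big)^{-2\sigma}e^{-2\pi\sigma\delta|s|}.\tag{9}$$

If $|1-X|\ge M\delta$, this is immediate from the lemma. Otherwise split off a fixed number $j_0$ of factors from each product, so that $M\delta\le|1-q^{j_0}X|=O(\delta)$. By the lemma, the remaining products contribute $O(\delta^{-2\sigma})$. Each removed numerator is $O(\delta)$. The removed denominators are
$$1-q^{j+1/2}e^{-2\pi b(s-\nu)}\quad\text{and}\quad1-\bar q^{j+1/2}e^{-2\pi\bar b(s+\nu)}.$$
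Their zeros satisfy $\operatorname{Im}s\in\mp\sigma\delta+(\delta/\omega)\mathbb Z$. Since $0<\sigma<1$, each denominator has modulus at least a constant times $\delta$ for real $s$. This proves (9).

**Step 3: from the helix to the cylinder.** Put $\ell_j=N_j+\beta_j$ and $y=i\omega s$. Then
$$\Phi=\gamma^{(2)}(g^*)\,e_{z_2}\big(\omega_1(\ell_1+\ell_2)\big)\int_{\mathbb R}I_\delta(s)\,ds,\qquad I_\delta(s)=e_{-z}(\omega_1s)\prod_{j=1,2}K_\delta(s-\ell_j).$$
Both $\omega_1\ell_j$ and $b\ell_j$ tend to $\gamma_j$ modulo $2i\mathbb Z$.

Since $b(s+\omega)=bs+i+\delta$, the curve $s\mapsto bs$ is a helix of pitch $\delta$ on $\mathcal C$. Hence $(s,\theta)\mapsto\tau=bs+\theta$ is a bijection $\mathbb R\times[0,\delta)\to\mathcal C$, with Jacobian $1/\omega$. This gives the exact identity
$$\frac\delta\omega\int_{\mathbb R}I_\delta(s)\,ds=\int_{\mathcal C}I_\delta(s(\tau))\,d^2\tau.$$
By (8), the integrand on the right tends almost everywhere to $e_{-z}(\tau)\prod_jK_*(\tau-\gamma_j)$. By (9), it is bounded by
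$$C\,e^{-4\pi(\sigma-|\langle z\rangle|)|\operatorname{Re}\tau|}\prod_{j=1,2}d(\tau-b\ell_j)^{-2\sigma}.$$
These majorants decay exponentially, uniformly in $\delta$. They are bounded in $L^p$ for some $p>1$, because either the two singular points stay apart and $2\sigma<2$, or else $4\sigma<2$.

Vitali's theorem therefore lets us pass to the limit. Shifting $\tau$ by $i(r+1)/2$ turns the limiting integral into $(-1)^{n(r+1)}$ times the integral in (3). Together with (7), this proves (e) and completes the proof of Theorem 1. ∎

## 4. Supplement: the Baxter identities

We now prove the identities of [BSS, §7]. Put
$$m(w)=\frac1{\mathbf\Gamma(\pm w)\mathbf\Gamma(\rho\pm w)},\qquad T(v,z,w)=\mathbf\Gamma\Big(\frac{\rho\pm v\pm z\pm w}2\Big),$$
with $T=0$ if the spin of $\rho+v+z+w$ is odd. The Baxter operator is
$$[Q(\gamma_0)\psi](z_1,z_2)=\frac1{2\kappa^2}\iint e_{z_1+z_2-w_1-w_2}(\gamma_0)\prod_{j,l=1,2}\mathbf\Gamma\big(\tfrac\rho2\pm(z_j-w_l)\big)\,m(w_2-w_1)\,\psi(w_1,w_2)\,dw_1dw_2,$$
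where the spins of $w_1,w_2$ lie in $\mathbb Z+n_1+\frac r2$. No mode of convergence is specified for these identities in [BSS], so we state one.

**Theorem 2.** Let $0<\sigma<1$. Then
$$\int T(v,z,w)f(w;c)\,m(w)\,dw=4\kappa f(v;c)f(z;c)\qquad\big(|\langle v\rangle|+|\langle z\rangle|<\sigma\big),\tag{10}$$
$$Q(\gamma_0)F=K(\gamma_0-\gamma_1)K(\gamma_0-\gamma_2)\,F.\tag{11}$$
These are identities of distributions in $c\neq\pm2$, respectively in $(\gamma_1,\gamma_2)$ with $\gamma\notin i\mathbb Z$. Once $f$ or $F$ is integrated against a test function, the left sides converge absolutely. In particular, two Baxter operators commute on such wave packets when the test function is supported away from the singularities of their eigenvalues.

If $\sigma<\frac12$, then (10) converges absolutely and holds pointwise. In that range the kernel of $Q(\gamma_0)Q(\tilde\gamma_0)$ also converges absolutely and is symmetric in $\gamma_0,\tilde\gamma_0$.

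In the proof, Step 1 gives a complex form of the product formula for conical functions (cf. [HR]). Step 3 is modelled on the Fourier–Abel factorization of the Jacobi transform [K]. The passage from (10) to (11) follows [HR].

*Proof.* Throughout, $\langle w\rangle=0$. Put $W(c_y)=[y-1/y]^{2\rho-1}$ and $d\mu=W(c)\,d^2c/\pi$. After $t\mapsto-t$ in (4), part (d) reads
$$W(c)f^\rho(w;c)=\mathbf\Gamma(\rho\pm w)\,f^{1-\rho}(w;-c).\tag{12}$$

**Step 1: a Möbius substitution.** For generic $t,x,y$, the map
$$s\mapsto c=c_t-\frac{(ty+x)(ty+1/x)}t\cdot\frac{s-t/y}{s-ty}$$
sends $ty,\ t/y,\ -x,\ -1/x$ to $\infty,\ c_t,\ -c_{xy},\ -c_{x/y}$. With $\Delta=(c+c_{xy})(c+c_{x/y})$, it satisfies
$$\frac{c_t-c}\Delta=\frac{c_{t/s}-c_y}{(y-1/y)^2(c_s+c_x)},\qquad \frac{dc}{c_t-c}=\frac{y-1/y}{c_{t/s}-c_y}\,\frac{ds}s.$$
Therefore
$$\int[c_s+c_x]^{-\rho}[c_{t/s}-c_y]^{\rho-1}d^\times s=W(c_y)\int[\Delta]^{-\rho}[c_t-c]^{\rho-1}\frac{d^2c}\pi.$$
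The left side is a multiplicative convolution. Integrate against $[t]^wd^\times t$ and use (12) on both sides:
$$f(w;c_x)f(w;c_y)=\mathbf\Gamma(\rho)\int[\Delta]^{-\rho}f(w;c)\,d\mu(c).\tag{13}$$

**Step 2: a triple product.** Integrate (13) against $[xy]^v[x/y]^z\,d^\times x\,d^\times y$. By (5), the left side becomes $T/(4\mathbf\Gamma(\rho)^2)$; for odd total spin it vanishes by $x\mapsto-x$. On the right, use the variables $xy$ and $x/y$. This substitution is two-to-one and has real Jacobian $4$ in logarithmic coordinates. We get
$$T(v,z,w)=2\mathbf\Gamma(\rho)\int f(v;c)f(z;c)f(w;c)\,d\mu(c).\tag{14}$$
If every pair $a$ is replaced by $\langle a\rangle$, all integrands in Steps 1 and 2 are positive and the results are finite. This justifies each use of Fubini's theorem. It also shows that $T$ is bounded for fixed $\langle v\rangle,\langle z\rangle$.

**Step 3: inversion.** For $\varphi\in C_c^\infty(\mathbb C\setminus\{\pm2\})$ put
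$$f_\varphi(w)=\int f(w;c)\varphi(c)\,d\mu(c),\qquad U(s)=\int[s+c]^{\rho-1}\varphi(c)\frac{d^2c}\pi.$$
By (1) and (12),
$$m(w)f_\varphi(w)=-\frac{ww'}{\mathbf\Gamma(\rho)}\int[t]^wU(c_t)\,d^\times t.$$
The function $U$ is smooth, and its derivatives of order $j$ are $O(|s|^{2\sigma-2-j})$. So $U(c_t)$ is a Schwartz function on the cylinder, and $mf_\varphi$ decreases rapidly. Fourier inversion and the two-to-one substitution $s=c_t$ give
$$\int f(w;c)f_\varphi(w)m(w)\,dw=-8\int[s+c]^{-\rho}\,\partial\bar\partial U(s)\,d^2s.$$
Insert $|s+c|^{-2\epsilon}$ on the right and move $\partial\bar\partial$ onto $\varphi$. By (2), the right side becomes
$$-8\,\frac{\mathbf\Gamma(\rho)\mathbf\Gamma(\epsilon)}{\mathbf\Gamma(\rho+\epsilon)}\int|c-p|^{-2\epsilon}\,\partial\bar\partial\varphi(p)\,d^2p.$$
Now $\mathbf\Gamma(\epsilon)\sim1/\epsilon$, $\int\partial\bar\partial\varphi=0$, and $\partial\bar\partial\log|p|^2$ is $\pi$ times the Dirac mass. Letting $\epsilon\to0^+$, by dominated convergence,
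$$\int f(w;c)f_\varphi(w)m(w)\,dw=8\pi\varphi(c).\tag{15}$$

**Step 4: the two identities.** Integrate (15) against $2\mathbf\Gamma(\rho)f(v;c)f(z;c)\,d\mu$. By (14), the result is (10) tested against $\varphi\,d\mu$.

In $QF$, use the variables $w=w_2-w_1$ and $v=z_1+z_2-w_1-w_2$. The gamma factors become $T(v,z,w)$, and $dw_1dw_2$ becomes $\frac12dv\,dw$. After integration against a test function in $(\gamma_+,\gamma)$, the function $mF$ decreases rapidly in $(v,w)$ by Step 3, while $T$ is bounded. By (10),
$$Q(\gamma_0)F=F(z_1,z_2)\cdot\frac1\kappa\int e_v(\gamma_0-\gamma_+)f(v;c)\,dv.$$
By (3), $f(v;c)/\kappa$ is the Fourier transform of the even function $K(\tau+\frac\gamma2)K(\tau-\frac\gamma2)$. Fourier inversion gives (11).

**Step 5: the range $\sigma<\frac12$.** Stirling's formula gives $|\mathbf\Gamma(a)|\asymp(1+|a|)^{2\langle a\rangle-1}$ for $\langle a\rangle$ in compact subsets of $(0,1)$. Hence $Tm=O((1+|w|)^{4\sigma-4})$ is integrable. Also $f(w;c)$ is bounded in $w$, locally uniformly in $c\ne\pm2$. So both sides of (10) are continuous, and (10) holds pointwise.

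Likewise, the integrand defining the kernel of $Q(\gamma_0)Q(\tilde\gamma_0)$ between $(z_1,z_2)$ and $(\zeta_1,\zeta_2)$ is $O\big(\prod_l(1+|w_l|)^{4\sigma-4}\big)$. By analyticity we may assume $\langle z_j\rangle=\langle\zeta_j\rangle=0$. Up to a factor independent of $\gamma_0,\tilde\gamma_0$, the kernel is
$$\int e_v(\gamma_0)e_{\tilde v}(\tilde\gamma_0)\int T(v,z,w)\,T(\tilde v,\zeta,w)\,m(w)\,dw\,dv,$$
where $\zeta=\zeta_2-\zeta_1$ and $v+\tilde v=z_1+z_2-\zeta_1-\zeta_2$. By (14) and (10), the inner integral equals
$$8\kappa\mathbf\Gamma(\rho)\int f(v;c)f(\tilde v;c)f(z;c)f(\zeta;c)\,d\mu(c),$$
which is symmetric in $v,\tilde v$. The substitution $v\leftrightarrow\tilde v$ therefore exchanges $\gamma_0$ and $\tilde\gamma_0$. ∎
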